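\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\ZZ}{{\mathbf Z}}

\begin{document}

\title[Invariant rulings and the Jordan property]{On invariant rulings and the Jordan property\\ of birational automorphism groups of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An elementary proof is given of the theorem that, for an irreducible variety $X$ of dimension at most two, $\Bir(X)$ fails to be Jordan exactly when $X$ is birational to the product of a line and an elliptic curve. The Jordan property of the plane Cremona group is proved along the way. Equivariant Mori theory, del Pezzo surfaces, automorphism group schemes, and theta groups are not used.
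\end{abstract}

\maketitle

\section*{Introduction}

A group is {\it Jordan} if its finite subgroups have normal abelian subgroups of uniformly bounded index. Popov \cite[Theorem 2.32]{Po} determined the irreducible varieties $X$ of dimension $\leqslant 2$ for which $\Bir(X)$ is Jordan. This note contains a simpler proof of his result, stated below as Theorem \ref{main}.

The proof in \cite{Po} quotes Serre's theorem \cite[Theorem 5.3]{Se1} for rational surfaces and Zarhin's theorem \cite{Za} for elliptic ruled surfaces. For nonruled surfaces it uses the structure of $\Aut(X)$ as a locally algebraic group. Serre's proof, in turn, rests on the theorem of Manin and Iskovskikh \cite{Man}, \cite{Is} that a minimal rational $G$-surface is a del Pezzo surface or a conic bundle, and on a study of the automorphisms of both. Zarhin's rests on Mumford's theta groups. The recent extensions to other ground fields \cite{Ya}, \cite{Zai} rely on tools of the same kind.

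The main simplification is in Section 1, where the rational case is settled by the sign of $K^2$. If $K^2<0$, a short Riemann--Roch computation produces an invariant ruling. If $K^2\geqslant 0$, the Picard number is at most $10$, and Minkowski's theorem gives a ruling preserved by a subgroup of bounded index, unless the surface is the plane. One lemma on rulings then covers these surfaces together with those ruled over curves of genus $\geqslant 2$. The use of adjoint classes $K+D$ goes back to Castelnuovo and Kantor and underlies \cite{Man}, \cite{Is}; Lemma \ref{adj} is a standard step of that method. The point here is that, for $K^2<0$, the method can be finished in a few lines, and that no other case of it is needed. Passing to a tangent space at a fixed point is also a known device, cf.\ \cite[Sect.\,2]{Po}, \cite{PS2}.

Section 2 treats the remaining cases by pared-down versions of known arguments. Zarhin's groups are written out by means of one rational function, a relative of those defining the Weil pairing \cite[III.8]{Si}. For nonruled surfaces we specialize the argument of Prokhorov and Shramov \cite[Sects.\,5, 6]{PS1}, including a count of conjugates that they attribute to Klyachko.

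\subsection*{\it Conventions and notation}\

The ground field $k$ is algebraically closed and ${\rm char}\,k=0$. Surfaces are smooth, irreducible, and projective. We write $K$ for the canonical class of a surface and $\rho$ for its Picard number. A class $D$ is {\it effective} if $h^0(D)>0$, and {\it nef} if $D\cdot C\geqslant 0$ for all curves $C$. A {\it ruling} is a morphism $\pi\colon Y\to B$ of a surface onto a smooth curve with general fiber $\PP^1$. A subgroup of $\Aut(Y)$ {\it preserves} $\pi$ if it permutes the fibers; it then acts on $B$. A surface is {\it ruled} if it is birational to some $\PP^1\times B$.

An abelian subgroup of index $m$ contains a normal one of index at most $m!$. So normality may be ignored in checking that a group is Jordan.

Besides the basic tools of surface theory (minimal resolution, Castelnuovo's contraction criterion, adjunction, Riemann--Roch), we use the following classical facts.

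\begin{enumerate}
\item[(A)] (Jordan) ${\bf GL}_n(k)$, and hence ${\bf PGL}_n(k)\subset{\bf GL}_{n^2}(k)$, is Jordan \cite[Theorem 36.13]{CR}.

\item[(B)] (Minkowski) For a finitely generated abelian group $\Lambda$, the orders of finite subgroups of $\Aut(\Lambda)$ have an upper bound $b(\Lambda)$. For free $\Lambda$ see \cite[Sect.\,1]{Se2}; in general, $\Aut(\Lambda)\to\Aut(\Lambda/{\rm torsion})$ has finite kernel.

\item[(C)] Every finite subgroup of $\Aut(\PP^1)$ has an orbit of at most $12$ points. The translations of an elliptic curve have index at most $6$ in its automorphism group. A smooth projective curve of genus $\geqslant 2$ has finitely many automorphisms.

\item[(D)] Every ruling is obtained from a $\PP^1$-bundle by blowing up points; so the components of a fiber are smooth rational curves whose dual graph is a tree. Every rational surface other than $\PP^2$ has a ruling over $\PP^1$. Every nonruled surface is birational to a surface $S$ with $\Bir(S)=\Aut(S)$. See \cite{Ba} or \cite[Chaps.\,III, V]{Be}.

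\item[(E)] For a surface $S$, the group $\NS(S)$ is finitely generated and $\Pic^0(S)$ is an abelian variety. For an abelian variety $A$, the group $\End(A)$ is finitely generated, and every finite subgroup of $A$ is generated by $2\dim A$ elements \cite[\S\S6, 19]{Mu}.

\item[(F)] A surface with a nontrivial action of ${\bf G}_a$ or ${\bf G}_m$ is ruled \cite[Cor.\,1]{Mat}.
\end{enumerate}

\section{Invariant rulings}

\subsection{Rulings and abelian subgroups}\

The abelian subgroups we need for ruled surfaces are supplied by

\begin{lemma}\label{ruling}
Let a finite group $G\subseteq\Aut(Y)$ preserve a ruling $Y\to B$. If $G$ has an orbit of $c$ points in $B$, then it has an abelian subgroup of index at most $24c$.
\end{lemma}

\begin{proof}
A subgroup of index $c$ stabilizes a fiber and acts on its dual tree. Deleting all leaves repeatedly, we arrive at a stable vertex or edge. Hence a subgroup of index $\leqslant 2c$ stabilizes a component $C\simeq\PP^1$. By (C), a subgroup $H$ of index $\leqslant 24c$ stabilizes both $C$ and a point $y\in C$.

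The tangent plane ${\rm T}_{y,Y}$ contains the $H$-stable line ${\rm T}_{y,C}$. By Maschke's theorem, $H$ acts on this plane by diagonal matrices. It remains to see that the action is faithful. Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{y,Y}$. An element of $H$ trivial on $\mathfrak m/\mathfrak m^2$ is unipotent on every $\mathcal O_{y,Y}/\mathfrak m^i$, hence trivial there, being of finite order. As $\bigcap_i\mathfrak m^i=0$, it is the identity.
\end{proof}

\begin{definition}
Let $X$ be an irreducible two-dimensional variety and $G\subseteq\Bir(X)$ a finite group. A {\it $G$-model} of $X$ is a surface $Y$ with a birational map to $X$ under which $G$ becomes a subgroup of $\Aut(Y)$. We call it {\it minimal} if its Picard number is least possible.
\end{definition}

Such models exist. Indeed, $G$ acts on the normalization in $k(X)$ of a projective model of $k(X)^G$, and the action lifts to the minimal resolution because the latter is unique.

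\begin{corollary}\label{high}
If $B$ is a smooth projective curve of genus $\geqslant 2$, then $\Bir(\PP^1\times B)$ is Jordan.
\end{corollary}

\begin{proof}
Let $G$ be a finite subgroup and $Y$ a $G$-model. Every map from a rational curve to $B$ is constant. Therefore the projection $\pi\colon Y\dashrightarrow B$ is a morphism, hence a ruling. For the same reason, $\pi\circ g$ is constant on the fibers of $\pi$ for each $g\in G$. So Lemma \ref{ruling} applies with $c\leqslant|\Aut(B)|$.
\end{proof}

\subsection{Rational surfaces}\

In this subsection $G$ is a finite subgroup of $\Bir(\PP^2)$ and $Y$ is a minimal $G$-model of $\PP^2$. Rationality of $Y$ gives
\[
\Pic(Y)\simeq\ZZ^\rho,\qquad K^2=10-\rho,\qquad \chi(\mathcal O_Y)=1,\qquad h^0(K)=0.
\]
For a nonzero effective class $D$ we have $h^0(-D)=h^0(K-D)=0$. Thus Riemann--Roch and duality yield
\begin{align}
h^0(K+D)&\geqslant 1+\tfrac12\,D\cdot(D+K),\label{rr1}\\
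h^0(D)&\geqslant 1+\tfrac12\,D\cdot(D-K).\label{rr2}
\end{align}

Let $\mathcal N$ be the set of nonzero $G$-invariant classes in $\Pic(Y)$ that are both effective and nef. It is nonempty, since it contains the sum of the translates of a very ample class. Note that an effective nef class has nonnegative square.

\begin{lemma}\label{adj}
If $D\in\mathcal N$ and $K+D$ is effective, then $K+D$ is nef.
\end{lemma}

\begin{proof}
Suppose that $(K+D)\cdot E<0$ for an irreducible curve $E$. Then $E^2<0$ because $K+D$ is effective, and $K\cdot E<0$ because $D$ is nef. So $E$ is a $(-1)$-curve. Let $E_1,\ldots,E_r$ be its distinct $G$-translates and $\Sigma$ their sum. The effective class $K+D$ meets $\Sigma$ negatively, so $\Sigma$ is not nef. Hence
\[
-1+\sum_{j\neq i}E_j\cdot E_i=\Sigma\cdot E_i<0
\]
for some $i$, and by symmetry for all $i$. The curves $E_i$ are therefore disjoint. Contracting them gives a $G$-model with smaller Picard number, a contradiction.
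\end{proof}

\begin{theorem}\label{key}
If $K^2<0$, then $G$ preserves a ruling $Y\to\PP^1$.
\end{theorem}

\begin{proof}
By (D), $Y$ has a ruling, possibly not preserved by $G$. Let $R$ be its fiber, so that $K\cdot R=-2$. Choose $D\in\mathcal N$ for which the nonnegative integer $D\cdot R$ is least. The class $K+D$ is invariant, and it is nonzero since $D^2\geqslant 0>K^2$. It is not in $\mathcal N$, as $(K+D)\cdot R<D\cdot R$. By Lemma \ref{adj},
\begin{equation}\label{van}
h^0(K+D)=0.
\end{equation}
Put $d:=D^2$ and $a:=-K\cdot D$. From \eqref{rr1} and \eqref{van} we get $0\leqslant d<a$.

Suppose that $d>0$. Then there is a positive integer $n$ with $a\leqslant nd<2a$. By the first inequality and \eqref{rr1}, the class $K+nD$ is effective, hence nef by Lemma \ref{adj}. By the second,
\[
(K+nD)^2=K^2+n(nd-2a)<0,
\]
which is impossible. Thus $d=0$, and \eqref{rr2} gives $h^0(D)\geqslant 2$.

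Let $|M|$ be the moving part of $|D|$. Since $M$ and $D$ are nef and $D-M$ is effective,
\[
0\leqslant M^2\leqslant M\cdot D\leqslant D^2=0.
\]
So $|M|$ has no base points and defines a $G$-equivariant morphism onto a curve. Its Stein factorization gives a morphism $\pi\colon Y\to B$ with connected fibers, which $G$ permutes. By L\"uroth's theorem, $B\simeq\PP^1$. A general fiber $F$ of $\pi$ is smooth and lies in a member of $|D|$, so $h^0(K+F)=0$ by \eqref{van}. Now \eqref{rr1} gives $2g(F)-2=F\cdot(F+K)<0$. Hence $\pi$ is a ruling.
\end{proof}

\begin{corollary}[Serre]\label{cremona}
$\Bir(\PP^2)$ is Jordan.
\end{corollary}

\begin{proof}
If $Y=\PP^2$, then $G\subset{\bf PGL}_3(k)$ and (A) applies. Otherwise we claim that a subgroup of index at most $b(\ZZ^{10})$ in $G$ preserves a ruling over $\PP^1$.

For $K^2<0$ this follows from Theorem \ref{key}. For $K^2\geqslant 0$ we have $\rho\leqslant 10$, so the kernel of the action of $G$ on $\Pic(Y)$ has index at most $b(\ZZ^{10})$. This kernel preserves the ruling $Y\to\PP^1$ given by (D), because its fibers form a complete linear system.

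By (C) and Lemma \ref{ruling}, $G$ then has an abelian subgroup of index at most $288\,b(\ZZ^{10})$.
\end{proof}

\begin{remark}
The bound so obtained is far from sharp. The best bound for the index of an abelian subgroup is $288$, see \cite{PS2}.
\end{remark}

\section{The remaining surfaces and the classification}

\subsection{Elliptic ruled surfaces}\

Finite groups of translations of an elliptic curve need not have short orbits, so Lemma \ref{ruling} gives no uniform bound in this case. In fact there is none.

\begin{theorem}[Zarhin]\label{ell}
If $B$ is an elliptic curve, then $\Bir(B\times\PP^1)$ is not Jordan.
\end{theorem}

\begin{proof}
Let $p$ be a prime and let $P,Q$ be a basis of the $p$-torsion subgroup of $B$. As $pQ=0$, Abel's theorem provides $f\in k(B)^*$ with
\[
{\rm div}(f)=\sum_{i\in\ZZ/p\ZZ}\bigl([iP+Q]-[iP]\bigr).
\]
This divisor is invariant under translation by $P$. Hence $f(x+P)=\zeta f(x)$ for a constant $\zeta$ with $\zeta^p=1$. Here $\zeta\neq1$: otherwise $f$ would descend to a function of degree one on the elliptic curve $B/\langle P\rangle$. The function $\prod_{j=0}^{p-1}f(x+jQ)$ has zero divisor, so after rescaling $f$ it equals $1$.

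Consider the birational automorphisms
\[
\alpha(x,t)=(x+P,\,t),\qquad \beta(x,t)=(x+Q,\,f(x)t),\qquad \gamma(x,t)=(x,\,\zeta t).
\]
Each has order $p$, the last commutes with the other two, and $\beta\alpha=\gamma\alpha\beta$. So they generate a finite nonabelian $p$-group. All its abelian subgroups have index at least $p$, and $p$ is arbitrary.
\end{proof}

\subsection{Nonruled surfaces}

\begin{theorem}\label{nonruled}
If $S$ is a nonruled surface, then $\Bir(S)$ is Jordan.
\end{theorem}

\begin{proof}
By (D) we may assume that $\Bir(S)=\Aut(S)$. Put $A:=\Pic^0(S)$ and $q:=\dim A$. Fix a very ample class $L\in\Pic(S)$ and let $N$ be its stabilizer in $\Aut(S)$. If $S$ is embedded by $|L|$, then $N$ is the group of projective transformations mapping $S$ to itself, a linear algebraic group. By (F) it contains neither ${\bf G}_a$ nor ${\bf G}_m$, so it is finite. Let $n$ be its order.

A finite group $G\subseteq\Aut(S)$ acts on $\Lambda:=\NS(S)\oplus\End(A)$, on the second summand by composition on the left. The kernel $G_0$ of this action has index at most $b(\Lambda)$ and acts trivially on $\NS(S)$ and on $A$. So $\delta(g):=g_*L-L$ lies in $A$ for $g\in G_0$, and
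\[
\delta(gh)=\delta(g)+g_*\delta(h)=\delta(g)+\delta(h)\qquad(g,h\in G_0).
\]
Thus $\delta\colon G_0\to A$ is a homomorphism with kernel $G_0\cap N$.

By (E), $G_0$ is generated by at most $n+2q$ elements. Each of them has at most $n$ conjugates in $G_0$, since these lie in one fiber of $\delta$. The center of $G_0$ is the intersection of the centralizers of the generators, so its index in $G_0$ is at most $n^{n+2q}$. Its index in $G$ is then at most $b(\Lambda)\,n^{n+2q}$, a number independent of $G$.
\end{proof}

\subsection{The classification}\

Putting the cases together, we recover \cite[Theorem 2.32]{Po}.

\begin{theorem}\label{main}
For an irreducible variety $X$ with $\dim X\leqslant 2$, the group $\Bir(X)$ is Jordan if and only if $X$ is not birational to the product of $\,\PP^1$ and an elliptic curve.
\end{theorem}

\begin{proof}
Replace $X$ by a smooth projective model. If $\dim X\leqslant 1$, then $\Bir(X)=\Aut(X)$ is Jordan by (A) and (C). If $X$ is a nonruled surface, Theorem \ref{nonruled} applies. Otherwise $X$ is birational to $\PP^1\times B$ for a smooth projective curve $B$. Then $\Bir(X)$ is Jordan for $g(B)=0$ by Corollary \ref{cremona} and for $g(B)\geqslant2$ by Corollary \ref{high}. It is not Jordan for $g(B)=1$ by Theorem \ref{ell}.
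\end{proof}

\end{document}
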